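\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fK}{\mathfrak{K}}
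\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mI}{\mathcal I}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\hmJ}{\hat{\mathcal J}}
\newcommand{\hmP}{\hat{\mathcal P}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\hS}{\hat{S}}
\newcommand{\Sa}{\Sigma}
\newcommand{\hSa}{\hat{\Sigma}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title[Hitchin fibrations over sheets]{Hitchin fibrations over sheets, abelianisation, and invariant differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\"uh has shown that on Higgs bundles with values in a non-singular sheet, the fibres of the Hitchin map are stacks of torsors for smooth group schemes. For a class of Dixmier sheets he also factorised this map through an abelian fibration described by cameral data. We give a short proof of these results, without Grothendieck-Springer theory or case analysis, which applies to every non-singular Dixmier sheet. For $\GL_n$ we give an independent proof by linear algebra.
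\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Regular Higgs bundles on a curve are classified by abelian objects: line bundles on spectral curves \cite{Hitchin}, \cite{BNR}, or equivariant torus bundles on cameral curves \cite{DG}, \cite{Ngo1}, \cite{Ngo2}. For Higgs fields which are nowhere regular one meets non-abelian data instead, as Hitchin and Schaposnik found for certain real forms \cite{HS}.

Fr\"uh \cite{Fruh} developed a general theory for Higgs fields of constant centraliser dimension. Such a field takes values in a \emph{sheet} $S$, that is, an irreducible component of a locus in the Lie algebra $\fg$ on which the centraliser dimension is fixed. He described the Hitchin map on the stack $\mM(G;S)$ of $S$-valued $G$-Higgs bundles as a non-abelian fibration, and constructed its abelianisation. These ideas are pursued for $\mathrm{U}(p,q)$ in \cite{FruPN}.

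The purpose of this paper is to give a simpler proof of the main theorem of \cite{Fruh}, both for $\GL_n$ and for an arbitrary reductive group. No result of \cite{Fruh} is used. We do not revisit its applications to real forms and to representation theory.

\subsection{The main theorem for \texorpdfstring{$G=\GL_n$}{G=GLn}}

We fix a curve $\Sa$ and twist all Higgs fields by a line bundle $\mL$, for instance the canonical bundle. Let $\bm=(s^{l_s},\dots,1^{l_1})$ be a partition of $n$, with $l_s>0$. Let $S_\bm\subseteq\fgl_n$ be the sheet containing the diagonalisable matrices which have $l_i$ eigenvalues of multiplicity $i$ for each $i$. We put
\[
\mM^\bm=\mM(\GL_n;S_\bm),\qquad G_\bm=\prod_{i=1}^s\GL_{l_i},\qquad \mA^\bm=\prod_{i=1}^s\mA(\GL_{l_i}).
\]
A point of $\mA^\bm$ is a tuple $p=(p_1,\dots,p_s)$ of characteristic polynomials, and it maps to the point $\prod_i p_i^i$ of the Hitchin base $\mA(\GL_n)$. The following is \cite[Theorem 1.4]{Fruh}.

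\begin{theorem}\label{GLnthm}
Let $\bm\neq(1^n)$.
\begin{itemize}
\item[(i)] On $\mM^\bm$, the Hitchin map lifts to a morphism $h^\bm:\mM^\bm\to\mA^\bm$.
\item[(ii)] The morphism $h^\bm$ has a section.
\item[(iii)] There is a smooth non-abelian group scheme $\mI$ on $\Sa\times\mA^\bm$ such that $\mM^\bm\cong\B_\Sa\mI$ over $\mA^\bm$. In particular, the fibre over $p$ is the stack $\B_\Sa\mI_p$ of $\mI_p$-torsors on $\Sa$.
\item[(iv)] There is a canonical morphism $\Ab:\mM^\bm\to\mM^{reg}(G_\bm)\subseteq\mM(G_\bm)$ whose composite with the Hitchin map of $G_\bm$ is $h^\bm$.
\item[(v)] For every $p\in\mA^\bm$, the fibre of $\mM^{reg}(G_\bm)$ over $p$ is $\B_\Sa\mI_p^{ab}$, where $\mI_p^{ab}$ is the abelianisation of $\mI_p$, and $\Ab$ is extension of structure group.
\end{itemize}
\end{theorem}

As in \cite[Proposition 6.11]{Fruh}, the fibre in (v) is taken in the regular locus; it is the whole Hitchin fibre when the spectral curves of the $p_i$ are smooth.

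\subsection{The main theorem for reductive groups}

A non-singular sheet $S$ determines a Levi subgroup $L$, and an affine space $\fK$ with commuting actions of $\Gm$ and of a finite quotient $F$ of $W_L=N_G(L)/L$. Sheets in classical Lie algebras are always non-singular \cite{ImHof}. The \emph{$S$-Hitchin base} $\mA(G;S)$ is the stack of sections of $[\fK_\mL/F]$ over $\Sa$, where $\fK_\mL$ is the twist of $\fK$ by $\mL$. The affine space $H=H^0(\Sa,\fK_\mL)$ has a natural map $u:H\to\mA(G;S)$, with image a component $[H/F]$. If $F$ is trivial, $u$ is an isomorphism.

The sheet is \emph{Dixmier} if it contains a semisimple element. In that case we put $\bar Z=L/L^{der}$. Each $\tau\in\mA(G;S)$ has a cameral curve $\hSa_\tau\to\Sa$ with an action of $W_L$. We write $\hmP_\tau$ for the stack of $W_L$-equivariant $\bar Z$-torsors $\mZ$ on $\hSa_\tau$ which satisfy:
\begin{itemize}
\item[$(*)$] at each ramification point $x$, the fibre $\mZ_x$ has a point fixed by the stabiliser of $x$ in $W_L$.
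\end{itemize}
The cameral curve and the open locus $\mA^\heartsuit\subseteq\mA(G;S)$ are defined in Section \ref{Hitchinscn}.

\begin{theorem}\label{Gthm}
Let $G$ be connected reductive and let $S$ be a non-singular sheet.
\begin{itemize}
\item[(a)] On $\mM(G;S)$, the Hitchin map lifts to $h_S:\mM(G;S)\to\mA(G;S)$. The fibre through a Higgs bundle $\xi$ is $\B_\Sa\mI_\xi$, where $\mI_\xi$ is a smooth open subgroup scheme of the centraliser of $\xi$.
\item[(b)] A square root of $\mL$ determines a lift $\varepsilon:H\to\mM(G;S)$ of $u$, and an isomorphism $H\times_{\mA(G;S)}\mM(G;S)\cong\B_\Sa\mI_\varepsilon$.
\end{itemize}
Suppose in addition that $S$ is Dixmier.
\begin{itemize}
\item[(c)] The map $h_S$ factors canonically through an algebraic stack $\mM^{ab}(G;S)$. The non-empty fibres of $h_S^{ab}:\mM^{ab}(G;S)\to\mA(G;S)$ are the stacks $\B_\Sa\mJ_\tau$, for smooth commutative group schemes $\mJ_\tau$. In the setting of (b), $H\times_{\mA(G;S)}\mM^{ab}(G;S)\cong\B_\Sa\mJ_u$. If $\tau=h_S(\xi)$, then $\mJ_\tau$ is a quotient of $\mI_\xi$; for $\tau\in\mA^\heartsuit$ it is the abelianisation among separated group schemes.
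\item[(d)] For $\tau\in\mA^\heartsuit$ there is a finite \'etale surjective homomorphism $\B_\Sa\mJ_\tau\to\hmP_\tau$.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 5.16, 5.20, 5.31 and 5.34]{Fruh}. Parts (c) and (d) are proved there for sheets of \emph{classical reduction type}, and for one further sheet in type $F_4$. That condition excludes, for example, every maximal Levi subgroup of an exceptional simple group. We do not need it.

\subsection{The method, and its relation to earlier work}

The proof of Theorem \ref{Gthm} has three steps.

First, the normalisation of $S\times_{\fK/F}\fK$ is an \'etale cover $\tS$ of $S$, and the $G$-orbits in $\tS$ are the fibres of a smooth map to $\fK$. The smooth centraliser is then just the stabiliser on $\tS$, and all its equivariance properties are automatic. This replaces the groupoid and descent arguments of \cite[Section 3]{Fruh}.

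Second, the abelianisation map on centralisers of semisimple elements extends over the whole sheet, because its coordinates are eigenvalues and hence are integral. This replaces the Grothendieck-Springer theory of \cite[Sections 4.1 and 8.2]{Fruh}.

Third, the differential of the extended map is dual to the inclusion $T_xS/[\fg,x]\subseteq\fg/[\fg,x]$, by Solomon's theorem on invariant differential forms. So it is surjective. This replaces the reduction to Levi subgroups in \cite[Section 4.2]{Fruh} and the nine cases treated in \cite[Appendix A]{Fruh}.

The objects in both theorems, and the use of rigidification, are due to Fr\"uh. He also computes a normalisation as a disjoint union of graphs, in \cite[Section 8.2]{Fruh}. The description of centralisers by Weil restriction goes back to Knop \cite{Knop}, Donagi and Gaitsgory \cite{DG} and Ng\^o \cite{Ngo2}. For the regular sheet it is well known that the Lie algebra of this group scheme is the cotangent bundle of the base, and our third step extends that fact. The pairing between $T_xS$ and the centraliser of $x$ was studied by Izosimov \cite{Izosimov} and by Premet and Topley \cite{PT}. The proof of (d) follows \cite[Section 16]{DG} and \cite{Ngo2}.

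Theorem \ref{GLnthm} needs none of this machinery. The section is the rational canonical form, and $\Ab$ is a tuple of determinants. For the structure of sheets of matrices see \cite{Kraft}, \cite{Peterson}, \cite{Bongartz}, and for derived subalgebras of their centralisers see \cite[Lemma 3.5]{JR}, \cite{Yakimova}. Fr\"uh describes $\Ab$ for generic $p$ by the determinants of a filtration by kernels. We filter by images, which works for all $p$ and in families.

\subsection{Structure of the paper}

Section \ref{Sheetsscn} states the results we quote about sheets. Sections \ref{Coverscn} and \ref{Cameralscn} carry out the three steps above, and Section \ref{Hitchinscn} deduces Theorem \ref{Gthm}. Section \ref{GLnscn} proves Theorem \ref{GLnthm} and can be read on its own.

\subsection{Notational conventions}

We work over $\C$. The curve $\Sa$ is non-singular, connected and projective. The group $G$ is connected reductive, with maximal torus $T$ and Weyl group $W$. We fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\fg$, and write $\fg^x$ for the centraliser of $x$ in $\fg$. Sheets carry their reduced structure, and $\mM(G;S)$ is the stack of maps $\Sa\to[S/G\times\Gm]$ lifting $\mL:\Sa\to\B\Gm$. For a group scheme $\mathcal G$ on $\Sa\times Y$, the $Y$-stack $\B_\Sa\mathcal G$ sends $Y'$ to the groupoid of $\mathcal G$-torsors on $\Sa\times Y'$.

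\section{Sheets and Katsylo slices}\label{Sheetsscn}

We collect the classical facts about the quotient of a sheet. Until the end of Section \ref{Hitchinscn}, $S$ is a non-singular sheet.

By \cite{BK}, there are a Levi subgroup $L\supseteq T$ and a nilpotent orbit $\mO\subseteq\fl$ such that $\Ad(G)(\fz^{rs}+\mO)$ is dense in $S$. Here $\fz$ is the centre of $\fl$, and $\fz^{rs}$ is the open set of $z\in\fz$ with $C_G(z)=L$. The sheet is Dixmier exactly when $\mO=0$.

If $z\in\fz^{rs}$ and $\Ad_g(z)\in\fz$, then $gLg^{-1}$ contains $L$, so $g\in N_G(L)$. The group $W_L$ acts freely on $\fz^{rs}$, and the fibre of
\[
\nu:\fc_S=\fz/W_L\longrightarrow\ft/W
\]
through any point of $\fz^{rs}/W_L$ consists of that point alone.

\begin{theorem}[{\cite[Section 6]{Borho}}]\label{Borhothm}
There is a $\Gm$-equivariant morphism $\chi_S:S\to\fc_S$ which is a geometric quotient for $G$, such that $\nu\circ\chi_S$ is the Chevalley map.
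\end{theorem}

Choose a nilpotent $e\in S$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$; all such choices are conjugate \cite{BK}. Let $\lambda:\Gm\to G$ be the cocharacter given by $h$, and let $A$ be the centraliser of the triple in $G$. The \emph{Katsylo slice} is the affine variety $\fK=S\cap(e+\fg^f)$. It is stable under $A$, and under the action $t*x=\Ad_{\lambda(t)^{-1}}(t^2x)$ of $\Gm$, which contracts it to $e$.

\begin{theorem}[{\cite[Theorems 0.1--0.4 and Lemma 5.1]{Katsylo}}; see also {\cite[Section 1.4]{Bulois}}]\label{Katsylothm}
\leavevmode
\begin{itemize}
\item[(a)] The action map $G\times\fK\to S$ is smooth and surjective.
\item[(b)] The image $F$ of $A$ in the automorphism group of $\fK$ is finite, and there is a geometric quotient $S\to\fK/F$ extending the quotient map of $\fK$.
\item[(c)] There is a morphism $\varpi:\fz\to\fK$ such that the semisimple part of $\varpi(z)$ is conjugate to $z$ for all $z$.
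\end{itemize}
\end{theorem}

Geometric quotients are unique, so $\chi_S$ identifies $\fK/F$ with $\fc_S$. By (c), the map $\chi_S\circ\varpi$ agrees with the quotient map $\fz\to\fc_S$ on $\fz^{rs}$, hence everywhere. The next lemma is found in \cite{ImHof} for classical groups and in \cite[Section 8.1]{Fruh} in general.

\begin{lemma}\label{Slicelem}
The map $\varpi$ identifies $\fK$ with $\fz/W_S$ and $F$ with $W_L/W_S$, for a normal subgroup $W_S\leq W_L$ generated by reflections. Thus $\fK$ is an affine space and $\varpi$ is finite and flat. If $t\cdot x$ denotes the action on $\fK$ induced by scaling $\fz$, then $t*x=t^2\cdot x$.
\end{lemma}

\begin{proof}
The slice is non-singular by Theorem \ref{Katsylothm} (a), and connected because it contracts to $e$. So it is irreducible, and $\varpi$ is dominant by dimension. This gives
\[
\C[\fz]^{W_L}=\C[\fK]^F\subseteq\C[\fK]\subseteq\C[\fz].
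\]
Since $\C[\fK]$ is integrally closed, Galois theory gives $\C[\fK]=\C[\fz]^{W_S}$ with $W_L/W_S=F$. As $\fK$ is non-singular, the Chevalley-Shephard-Todd theorem shows that $W_S$ is generated by reflections, that $\C[\fK]$ is a polynomial ring, and that $\C[\fz]$ is free over it.

The morphisms $t*x$ and $t^2\cdot x$ from the irreducible variety $\Gm\times\fK$ to $\fK$ agree modulo $F$. They therefore differ by one element of $F$, and setting $t=1$ shows that it is trivial.
\end{proof}

From now on $\Gm$ acts on $\fK$ by $t\cdot x$. The group $F$ acts freely on the dense open set $\fK^{rs}=\varpi(\fz^{rs})$.

\section{The quotient stack of a sheet as a gerbe}\label{Coverscn}

We show that the quotient map of $S$ becomes smooth, and acquires a section, on a finite \'etale cover.

\begin{definition}
Let $\tS$ be the normalisation of $(S\times_{\fc_S}\fK)_{red}$, and let $\pi:\tS\to\fK$ be the projection.
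\end{definition}

The group $G\times\Gm\times F$ acts on the fibre product: $G$ on the first factor, $F$ on the second, and $\Gm$ on both. It therefore acts on $\tS$, and $\pi$ is $G$-invariant and $\Gm\times F$-equivariant. Over $\fK^{rs}$ the fibre product is \'etale over $S$, so
\[
\tS^{rs}:=\pi^{-1}(\fK^{rs})=S\times_{\fc_S}\fK^{rs}.
\]

\begin{proposition}\label{Coverprp}
The map $\tS\to S$ is an $F$-torsor, and $\pi$ is smooth. There is a section $\sigma$ of $\pi$ such that the action map $G\times\fK\to\tS$, $(g,x)\mapsto g\cdot\sigma(x)$, is smooth and surjective, and
\begin{equation}\label{Kazhdaneqn}
\sigma(t^2\cdot x)=(\lambda(t)^{-1},t^2,1)\cdot\sigma(x).
\end{equation}
In particular, each fibre of $\pi$ is a single $G$-orbit.
\end{proposition}

\begin{proof}
Reduction and normalisation commute with smooth base change. So the pullback of $\tS$ along $G\times\fK\to S$ is the normalisation of $G\times(\fK\times_{\fK/F}\fK)_{red}$. The second factor is the union of the graphs of the elements of $F$. These graphs are distinct, non-singular and irreducible, so the normalisation is their disjoint union:
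\[
(G\times\fK)\times_S\tS=G\times\fK\times F.
\]
Hence $\tS\to S$ is an $F$-torsor. On the smooth cover $G\times\fK\times F\to\tS$, the map $\pi$ becomes $(g,x,a)\mapsto ax$, so $\pi$ is smooth. Let $\sigma(x)$ be the image of $(1,x,1)$. Then $\sigma$ is a section of $\pi$, and the action map is smooth, being the restriction of the cover to $G\times\fK\times\{1\}$.

For $x\in\fK^{rs}$ we have $\sigma(x)=(x,x)$. Formula (\ref{Kazhdaneqn}) holds for such $x$ by Lemma \ref{Slicelem}. Also, if $a\in F$ is the image of $g\in A$, then
\[
a\cdot\sigma(x)=(x,ax)=g^{-1}\cdot\sigma(ax).
\]
By density, (\ref{Kazhdaneqn}) and the identity $a\cdot\sigma(x)=g^{-1}\cdot\sigma(ax)$ hold for all $x\in\fK$. Thus $G\cdot\sigma(\fK)$ is $F$-stable. It surjects onto $S$, so it is all of $\tS$.
\end{proof}

Let $\mI\subseteq G\times\tS$ be the stabiliser group scheme for the action of $G$ on $\tS$. Put
\[
\mX=[S/G\times\Gm]=[\tS/G\times\Gm\times F],\qquad \mB=[\fK/\Gm\times F].
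\]
The group scheme $\mI$ is equivariant, so it descends to $S$ and to $\mX$; we keep the same symbol. The map $\pi$ induces $\rho:\mX\to\mB$.

\begin{corollary}\label{Gerbecor}
The group scheme $\mI$ is smooth, and $\rho$ is a gerbe with relative inertia $\mI$. On $S$, the group scheme $\mI$ is open and closed in the centraliser, and it is the largest smooth subgroup scheme of the centraliser.
\end{corollary}

\begin{proof}
If $g\cdot\sigma(x)=\sigma(x')$, then applying $\pi$ gives $x=x'$. So the pullback of the smooth surjection $G\times\fK\to\tS$ along $\sigma$ is $\sigma^*\mI$. It follows that $\sigma^*\mI$ is smooth over $\fK$, that $\mI$ is smooth over $\tS$, and that $[\tS/G]$ is the classifying stack of $\sigma^*\mI$ over $\fK$. This stack is the base change of $\rho$ to $\fK$, which proves the first claim.

As $\tS\to S$ is finite \'etale, $\mI$ is open and closed in the centraliser. The two agree over the image of $\tS^{rs}$. A smooth subgroup scheme of the centraliser is the closure of its restriction to this dense open set, so it lies in $\mI$.
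\end{proof}

\section{The cameral homomorphism}\label{Cameralscn}

In this section $S$ is a non-singular Dixmier sheet. We construct the abelianisation of $\mI$ inside a Weil restriction of the torus $\bar Z=L/L^{der}$.

\subsection{The pseudo-cameral group}

We use two standard facts. The Weil restriction of a smooth affine scheme along a finite locally free morphism is smooth and affine \cite[Section 7.6]{BLR}. In characteristic zero, the fixed point scheme of a finite group acting on a smooth separated scheme over a base is smooth over that base \cite[Proposition 3.4]{Edixhoven}.

\begin{definition}
The \emph{pseudo-cameral group} $\hmJ$ is the smooth affine commutative group scheme over $\fK$ with $\hmJ(Y)=\Maps^{W_S}(Y\times_\fK\fz,\bar Z)$.
\end{definition}

The actions of $\Gm$ and $W_L$ make $\hmJ$ equivariant for $\Gm\times F$, so it descends to $\mB$. Over $\fK^{rs}$, evaluation at $z\in\fz^{rs}$ identifies the fibre at $\varpi(z)$ with $\bar Z$.

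The invariant form identifies $\Lie(\bar Z)=\fl/[\fl,\fl]$ with $\fz^*$. So the sections of the vector bundle $\Lie(\hmJ)$ over $\fK$ form the module $(\C[\fz]\otimes\fz^*)^{W_S}$ of invariant $1$-forms on $\fz$. Solomon's theorem \cite{Solomon} says that, for a finite group generated by reflections, the invariant polynomial $1$-forms are a free module over the ring of invariants, with basis the differentials of the basic invariants. In other words, pullback of forms is an isomorphism
\begin{equation}\label{Solomoneqn}
\varpi^*:T^*\fK\xrightarrow{\ \sim\ }\Lie(\hmJ).
\end{equation}

\subsection{Construction and smoothness}

\begin{proposition}\label{Homprp}
There is a $G\times\Gm\times F$-equivariant homomorphism $\kappa:\mI\to\pi^*\hmJ$ which, over $\tS^{rs}$, is fibrewise the abelianisation $L\to\bar Z$.
\end{proposition}

\begin{proof}
Let $\hS=\tS\times_\fK\fz$, with the diagonal action of $W_L$, and let $\mI_{\hS}$ be the pullback of $\mI$. Both are smooth over $\fz$. So both are non-singular, and their parts over $\fz^{rs}$ are dense. The map
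\[
G/L\times\fz^{rs}\longrightarrow\hS^{rs}=S\times_{\fc_S}\fz^{rs},\qquad (gL,z)\mapsto(\Ad_g(z),z),
\]
is a bijection of non-singular varieties, hence an isomorphism. The fibre of $\mI_{\hS}$ at $(gL,z)$ is $gLg^{-1}$. Over $\hS^{rs}$ we define
\[
\hat\kappa(\gamma)=g^{-1}\gamma g\bmod L^{der}\in\bar Z,\qquad\gamma\in gLg^{-1}.
\]
This is a well-defined $G\times\Gm$-invariant homomorphism. It is $W_L$-equivariant, since $n\in N_G(L)$ sends $(gL,z)$ to $(gn^{-1}L,\Ad_n(z))$.

Let $\psi$ be a character of $\bar Z$, and choose a finite-dimensional representation $V$ of $G$ in which $\psi|_T$ is a weight. For $l\in L$, the number $\psi(l)$ is an eigenvalue of $l$ on $V$, because the semisimple part of $l$ is $L$-conjugate into $T$. Hence the rational function $\psi\circ\hat\kappa$ is a root of the monic polynomial $\det(X-\gamma|_V)$, whose coefficients are regular on $\mI_{\hS}$. By normality, $\psi\circ\hat\kappa$ is regular. This holds for every $\psi$, so $\hat\kappa$ extends to a morphism $\mI_{\hS}\to\bar Z$.

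By density, the extension is still a homomorphism and has the same equivariance. By the definition of $\hmJ$, it is the same thing as the required $\kappa$.
\end{proof}

\begin{proposition}\label{Smoothprp}
The homomorphism $\kappa$ is smooth.
\end{proposition}

\begin{proof}
Let $y\in\tS$ lie over $x\in S$. Then $T_y\tS=T_xS\subseteq\fg$ and $\Lie(\mI)_y=\fg^x$. Since $\pi$ is smooth and its fibres are orbits,
\[
T_{\pi(y)}\fK=T_xS/[\fg,x]\ \subseteq\ \fg/[\fg,x]=(\fg^x)^*.
\]
Dualising gives a surjection of vector bundles
\[
\delta:\Lie(\mI)\longrightarrow\pi^*T^*\fK,\qquad \delta(\eta)(d\pi(v))=\langle\eta,v\rangle\quad(\eta\in\fg^x,\ v\in T_xS).
\]

We claim that $\Lie(\kappa)=\varpi^*\circ\delta$. Both sides are $G$-equivariant. The orbits of the points $y(z)=(z,\varpi(z))$, for $z\in\fz^{rs}$, fill the dense open set $\tS^{rs}$. So it is enough to check the claim at $y(z)$. As $\pi\circ y=\varpi$, for $\eta\in\fg^z=\fl$ and $v\in\fz$ we have
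\[
\delta(\eta)(d\varpi(v))=\langle\eta,v\rangle.
\]
Thus the value of $\varpi^*\delta(\eta)$ at $z$ is the image of $\eta$ in $\fl/[\fl,\fl]=\fz^*$. This is also the value of $\Lie(\kappa)(\eta)$ at $z$, which proves the claim.

By (\ref{Solomoneqn}), $\Lie(\kappa)$ is surjective at every point. A homomorphism of smooth group schemes with this property is smooth.
\end{proof}

\subsection{The abelianised gerbe}

The image of $\kappa$ is open and $G$-stable. The fibres of $\pi$ are orbits, so this image is $\pi^*\mJ$ for an open $\Gm\times F$-stable subgroup scheme $\mJ\subseteq\hmJ$, the \emph{cameral group}. It equals $\hmJ$ over $\fK^{rs}$. The kernel $\mN$ of $\kappa$ is smooth, and we obtain an exact sequence on $\mX$:
\begin{equation}\label{Exacteqn}
1\longrightarrow\mN\longrightarrow\mI\longrightarrow\rho^*\mJ\longrightarrow1.
\end{equation}

\begin{corollary}\label{Univcor}
Let $Y\to\mX$ be a morphism from a reduced scheme of finite type, such that the preimage of $[\fK^{rs}/\Gm\times F]$ is dense in $Y$. Then every homomorphism from $\mI_Y$ to a separated commutative group scheme over $Y$ factors uniquely through $\mJ_Y$.
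\end{corollary}

\begin{proof}
The kernel of such a homomorphism is closed. Over a dense open subset of $Y$ it contains the fibres of $\mN_Y$, since these are derived subgroups. As $\mN_Y$ is smooth over $Y$, it is reduced and these fibres are dense in it. So $\mN_Y$ lies in the kernel, and we apply (\ref{Exacteqn}).
\end{proof}

Given a flat finitely presented closed subgroup of the inertia of an algebraic stack, one may divide the sheaves of isomorphisms by it and stackify. The result, called the rigidification, is an algebraic stack over which the original stack is a gerbe \cite[Theorem A.1]{AOV}. Let $\mX^{ab}$ be the rigidification of $\mX$ by $\mN$. By (\ref{Exacteqn}), $\rho$ factors as
\begin{equation}\label{Factoreqn}
\mX\longrightarrow\mX^{ab}\longrightarrow\mB,
\end{equation}
and the second map is a gerbe banded by $\mJ$.

\begin{remark}
The factorisation (\ref{Factoreqn}) involves no choices. Indeed $\mB$ is the rigidification of $\mX$ by $\mI$, which is intrinsic by Corollary \ref{Gerbecor}, and $\mN$ is the closure of the derived subgroups of the generic centralisers. For the same reason our objects coincide with those of \cite{Fruh}.
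\end{remark}

\section{Hitchin fibrations over a sheet}\label{Hitchinscn}

We now take sections over $\Sa$ and prove Theorem \ref{Gthm}.

\subsection{Fibres as stacks of torsors}

The stacks $\mM(G;S)$, $\mM^{ab}(G;S)$ and $\mA(G;S)$ are the stacks of maps from $\Sa$ to $\mX$, $\mX^{ab}$ and $\mB$ which lift $\mL:\Sa\to\B\Gm$. The three targets are of finite type and quasi-separated, with affine stabilisers. By \cite[Theorem 1.2]{HR}, maps from a projective curve to such a stack form a quasi-separated algebraic stack, locally of finite type.

For a family $\xi$ of Higgs bundles, or a family $\tau$ of points of $\mA(G;S)$, we write $\mI_\xi$, $\mJ_\tau$ and $\hmJ_\tau$ for the pullbacks of $\mI$, $\mJ$ and $\hmJ$. The open locus $\mA^\heartsuit$ consists of those $\tau$ whose image meets $[\fK^{rs}/\Gm\times F]$.

\begin{proof}[Proof of Theorem \ref{Gthm} (a)--(c)]
The gerbe $\rho$ induces $h_S$, which lifts the Hitchin map by Theorem \ref{Borhothm}. Let $\xi$ be a $Y$-point of $\mM(G;S)$, with image $\tau$. The fibre product $Y\times_{\mA(G;S)}\mM(G;S)$ classifies sections of the gerbe $\tau^*\mX$ over $\Sa\times Y$. This gerbe has the section $\xi$, with automorphism group $\mI_\xi$. So $\xi'\mapsto\mathrm{Isom}(\xi,\xi')$ gives
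\begin{equation}\label{Fibreeqn}
Y\times_{\mA(G;S)}\mM(G;S)\cong\B_\Sa\mI_\xi.
\end{equation}
Taking $Y=\Spec(\C)$ proves (a).

Let $\Gm$ act on $\fK$ by $t^2\cdot x$. By (\ref{Kazhdaneqn}), $\sigma$ is equivariant along $t\mapsto(\lambda(t)^{-1},t^2,1)$, so it maps the quotient stack of this action to $\mX$, compatibly with the maps to $\mB$. The maps from $\Sa$ to this quotient stack which lift $\mL^{1/2}$ are the points of $H$. This defines $\varepsilon$, with $h_S\circ\varepsilon=u$. Now (b) is (\ref{Fibreeqn}) for $\xi=\varepsilon$.

If $S$ is Dixmier, (\ref{Factoreqn}) gives the factorisation in (c). The argument for (\ref{Fibreeqn}) applies equally to the gerbe $\mX^{ab}\to\mB$, whose sections over $\tau$ have automorphism group $\mJ_\tau$. The last assertion of (c) follows from (\ref{Exacteqn}) and Corollary \ref{Univcor}.
\end{proof}

\begin{remark}
A point $\tau\in\mA^\heartsuit$ is determined by its image in $\mA(G)$. Indeed, $F$ acts freely on $\fK^{rs}$ and $\nu$ has one-point fibres there, so the image determines $\tau$ on a dense open subset of $\Sa$. An isomorphism of $F$-torsors over such a subset extends to $\Sa$. Thus Theorem \ref{Gthm} also describes the fibres over the corresponding points of $\mA(G)$, as in \cite[Theorem 1.5]{Fruh}.
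\end{remark}

\subsection{Cameral data}

For $\tau\in\mA(G;S)$, the \emph{cameral curve} is $\hSa_\tau=\Sa\times_\mB[\fz/\Gm]$. \'Etale locally on $\Sa$, the map $\tau$ lifts to $\fK$, and then
\[
\hSa_\tau=W_L\times^{W_S}(\Sa\times_\fK\fz).
\]
So $\hSa_\tau\to\Sa$ is finite and flat, and each fibre is set-theoretically one $W_L$-orbit. The ramification points are the points with non-trivial stabiliser. Moreover, $\hmJ_\tau$ is the sheaf on $\Sa$ of $W_L$-equivariant maps $\hSa_\tau\to\bar Z$. A family of torsors belongs to $\hmP_\tau$ when each geometric member satisfies $(*)$.

\begin{proof}[Proof of Theorem \ref{Gthm} (d)]
We first show that $\B_\Sa\hmJ_\tau\cong\hmP_\tau$. The group $\hmJ_\tau$ is the automorphism sheaf of the trivial equivariant $\bar Z$-torsor. So a $\hmJ_\tau$-torsor on $\Sa\times Y$ is the same as an equivariant $\bar Z$-torsor $\mZ$ on $\hSa_\tau\times Y$ which has equivariant sections \'etale locally on $\Sa\times Y$. Such a torsor satisfies $(*)$.

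Conversely, let $\mZ$ satisfy $(*)$. Its equivariant sections are represented by the fixed points of a Weil restriction, hence by a smooth scheme over $\Sa\times Y$. We need only show that each geometric fibre of this scheme is non-empty. The reduced fibre of the cameral cover is a single orbit, so $(*)$ gives an equivariant section over it. This section lifts through the successive square-zero thickenings of the fibre, because each obstruction lies in $H^1(W_L,V)=0$ for a vector space $V$ of characteristic zero.

It remains to compare $\mJ_\tau$ with $\hmJ_\tau$. Since $\tau\in\mA^\heartsuit$, the open subgroup scheme $\mJ_\tau$ equals $\hmJ_\tau$ away from a finite set $D\subset\Sa$. Let $\mathcal Q$ be a $\hmJ_\tau$-torsor on $\Sa\times Y$. A reduction of $\mathcal Q$ to $\mJ_\tau$ is an open subscheme of $\mathcal Q$ which is a $\mJ_\tau$-torsor. It contains everything away from $D\times Y$, so giving it is equivalent to giving a reduction over $D\times Y$. The fibre of $\B_\Sa\mJ_\tau\to\B_\Sa\hmJ_\tau$ over $\mathcal Q$ is therefore the product over $Y$ of the schemes $\mathcal Q|_{\{x\}\times Y}/\mJ_{\tau,x}$, for $x\in D$. This is a torsor for the finite group $\prod_{x\in D}\hmJ_{\tau,x}/\mJ_{\tau,x}$, so it is finite, \'etale and surjective over $Y$.
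\end{proof}

\section{The case of \texorpdfstring{$\GL_n$}{GLn}}\label{GLnscn}

We prove Theorem \ref{GLnthm} directly. Put $n_j=l_j+\dots+l_s$. For monic polynomials $p_1,\dots,p_s$ of degrees $l_1,\dots,l_s$, put
\[
q_j=p_jp_{j+1}\cdots p_s,\qquad q_{s+1}=1.
\]
Such tuples $p$ correspond bijectively to chains $q_s\mid\dots\mid q_1$ of monic polynomials with $\deg q_j=n_j$, and $\prod_jq_j=\prod_ip_i^i$. Over any ring $R$,
\begin{equation}\label{Homeqn}
\Hom_{R[t]}\bigl(R[t]/(q_k),R[t]/(q_j)\bigr)\cong R[t]/(q_{\max(j,k)}).
\end{equation}
It is generated by the projection if $k\leq j$, and by multiplication by $q_j/q_k$ if $k>j$.

\subsection{The rational canonical form on a sheet}

\begin{lemma}\label{Normalformlem}
The sheet $S_\bm$ consists of the matrices whose invariant factors have degrees $n_1,\dots,n_s$. The corresponding polynomials $p_i$ have regular coefficients on $S_\bm$. Zariski locally on $S_\bm$, the tautological $\mO[t]$-module $\mO^n$ is isomorphic to $\bigoplus_j\mO[t]/(q_j)$.
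\end{lemma}

\begin{proof}
Let $X_\bm$ be the set of matrices described. It is the union of the conjugates of the block companion matrices, which are parametrised by the affine space of tuples $p$. So it is irreducible. When $q_1$ has no repeated root, the matrix is diagonalisable with multiplicities $\bm$.

By (\ref{Homeqn}), the centraliser dimension on $X_\bm$ is $\sum_j(2j-1)n_j=d_1+2\sum_{k\geq2}d_k$, where $d_k=\sum_{j\geq k}n_j$. As a function of $x\in\fgl_n$, the number $d_k$ is the degree of the greatest common divisor of the minors of $t-x$ of size $n-k+1$. One of these minors is monic, so $d_k$ is upper semicontinuous. On a locus of constant centraliser dimension, each $d_k$ is therefore locally constant. Hence the sets $X_\bm$ are open and closed in these loci, and they are the sheets.

Now let $R$ be a reduced $\C$-algebra of finite type. Let $M$ be an $R[t]$-module, locally free over $R$, whose closed fibres all have invariant factors of degrees $n_1,\dots,n_s$. Near any closed point we can choose $v\in M$ such that $v,tv,\dots,t^{n_1-1}v$ are a basis of a subbundle $M'$. The minimal polynomial has degree $n_1$ in every fibre, and $R$ is reduced. So $t^{n_1}v\in M'$, and $M'\cong R[t]/(q_1)$ for a monic $q_1$. This $q_1$ specialises to the minimal polynomial in each fibre, so $q_1M=0$.

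Choose an $R$-linear form $\varphi$ on $M$ with $\varphi(t^kv)=0$ for $k<n_1-1$ and $\varphi(t^{n_1-1}v)=1$. The map
\[
M\longrightarrow\Hom_R(R[t]/(q_1),R),\qquad w\mapsto(a\mapsto\varphi(aw)),
\]
is $R[t]$-linear. Its restriction to $M'$ is an isomorphism, since the matrix $(\varphi(t^{j+k}v))$ is anti-triangular with ones on the antidiagonal. Its kernel is thus a complement to $M'$, whose fibres have invariant factors of degrees $n_2,\dots,n_s$. Induction gives $M\cong\bigoplus_jR[t]/(q_j)$ locally. The $q_j$ glue, and $q_{j+1}$ divides $q_j$, because both statements hold at closed points and $R$ is reduced.
\end{proof}

For a scheme $Y$, we regard Higgs bundles on $\Sa\times Y$ as modules over $\mathrm{Sym}(\mL^{-1})$. A monic polynomial $q$ with coefficients in powers of $\mL$ defines a locally principal ideal $(q)$ of this algebra. We write $\mO_q$ for the quotient, which is the structure sheaf of the spectral curve of $q$.

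\begin{proof}[Proof of Theorem \ref{GLnthm} (i)--(iii)]
The coefficients of the $p_i$ are conjugation invariant and homogeneous on $S_\bm$. They define $h^\bm$, and the characteristic polynomial is $\prod_ip_i^i$. This proves (i).

For $p\in\mA^\bm(Y)$, put
\[
V_p=\mO_{q_1}\oplus\dots\oplus\mO_{q_s}.
\]
Locally, its Higgs field is pulled back from the block companion matrix, which is a morphism from an affine space to $S_\bm$. So $V_p$ lies in $\mM^\bm(Y)$ and maps to $p$. This proves (ii).

Any object of $\mM^\bm(Y)$ is locally pulled back from the tautological module on $S_\bm$. By Lemma \ref{Normalformlem}, the objects over $p$ are therefore exactly the Higgs bundles locally isomorphic to $V_p$. These are the torsors for $\mI=\mathrm{Aut}(V_p)$, and we take $p$ universal. By (\ref{Homeqn}), $\mI$ is open in a vector bundle, so it is a smooth group scheme. If $\bm\neq(1^n)$, then $s\geq2$. The automorphism $1+\mathrm{pr}$, with $\mathrm{pr}:\mO_{q_1}\to\mO_{q_2}$ the projection, does not commute with scaling the first summand. This proves (iii).
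\end{proof}

For the partition $(1^l)$, the same argument identifies regular Higgs bundles of rank $l$ with line bundles on their spectral curves.

\subsection{Abelianisation by determinants}

For $V\in\mM^\bm(Y)$ over $p$, define
\[
E_i(V)=(q_{i+1})V/(q_i)V,\qquad 1\leq i\leq s.
\]
The summand $\mO_{q_j}$ of $V_p$ contributes $(q_{i+1})/(q_i)$ to $E_i(V_p)$ if $j\leq i$, and zero otherwise. The module $(q_{i+1})/(q_i)$ is invertible over $\mO_{p_i}$. Since $V$ is locally isomorphic to $V_p$, the module $E_i(V)$ is locally free of rank $i$ over $\mO_{p_i}$, and its formation commutes with base change. Taking determinants on the $E_i(V_p)$ gives a homomorphism
\[
\det:\mI_p\longrightarrow\prod_{i=1}^s\mO_{p_i}^\times.
\]

\begin{proposition}\label{Detprp}
For every scheme $Y$ and every $p\in\mA^\bm(Y)$, the map $\det$ is a surjection of Zariski sheaves, and its kernel is locally generated by commutators. Hence it is the abelianisation of $\mI_p$, and remains so after any base change.
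\end{proposition}

\begin{proof}
We work over a local $\C$-algebra $R$. Put $M_j=R[t]/(q_j)$, and let $\Gamma$ be the group of $R[t]$-linear automorphisms of $\bigoplus_jM_j$. For units $u_j\in M_j$, the $i$-th component of $\det(\diag(u_1,\dots,u_s))$ is $u_1\cdots u_i\bmod p_i$.

Given units $a_i$ modulo $p_i$, lift them to units of the semilocal ring $M_1$. Setting $a_0=1$ and $u_i=a_i/a_{i-1}$ shows that $\det$ is surjective.

Call $1+\phi$ \emph{elementary} if $\phi:M_k\to M_j$ with $j\neq k$. It is the commutator of itself with the automorphism which scales $M_j$ by $2$. By Gaussian elimination, an automorphism whose leading principal block submatrices are invertible is a product of diagonal and elementary ones. For any $g\in\Gamma$, both $g+c$ and $1+cg^{-1}$ have this property for all but finitely many $c\in\C$, and $g=(g+c)(1+cg^{-1})^{-1}$. So every element of $\Gamma$ is diagonal modulo $[\Gamma,\Gamma]$.

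Let $j<s$, and let $w=1+p_jb$ be a unit of $M_j$, with image $\bar w$ in $M_{j+1}$. Let $\alpha:M_j\to M_{j+1}$ be the projection, and let $\beta:M_{j+1}\to M_j$ be multiplication by $p_jb$. Then $1+\beta\alpha=w$ and $1+\alpha\beta=\bar w$. As in Whitehead's lemma,
\[
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}w&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\alpha&1\end{pmatrix}
=
\begin{pmatrix}1&\beta\\-\alpha&1\end{pmatrix}
=
\begin{pmatrix}1&0\\-\alpha&1\end{pmatrix}
\begin{pmatrix}1&0\\0&\bar w\end{pmatrix}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.
\]
So, modulo $[\Gamma,\Gamma]$, a diagonal entry congruent to $1$ modulo $p_j$ may be moved from position $j$ to position $j+1$.

Suppose that $\diag(u_1,\dots,u_s)$ lies in the kernel of $\det$, so that $u_1\cdots u_j\equiv1\bmod p_j$ for all $j$. Move $u_1$ to the second position, then $u_1u_2$ to the third, and so on. We arrive at $\diag(1,\dots,1,u_1\cdots u_s)$, which is the identity because $q_s=p_s$. Hence the kernel is $[\Gamma,\Gamma]$.
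\end{proof}

\begin{proof}[Proof of Theorem \ref{GLnthm} (iv) and (v)]
Define
\[
\Ab(V)=\Bigl(\textstyle\bigwedge^i_{\mO_{p_i}}E_i(V)\Bigr)_{1\leq i\leq s}.
\]
The $i$-th entry is a line bundle on the spectral curve of $p_i$. It is thus a regular Higgs bundle of rank $l_i$ with characteristic polynomial $p_i$. No choices were made, so this proves (iv).

The fibre of $\mM^{reg}(G_\bm)$ over $p$ consists of all such tuples of line bundles. Taking $\Ab(V_p)$ as origin identifies it with the stack of torsors for $\prod_i\mO_{p_i}^\times$, and identifies $\Ab$ with extension of structure group along $\det$. By Proposition \ref{Detprp}, this group is $\mI_p^{ab}$, which proves (v).
\end{proof}

\end{document}
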